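\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Dynamic user equilibrium with spillback: existence for every positive tolerance and non-existence for zero tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the existence of {\it boundedly rational dynamic user equilibrium} (BR-DUE) with route and departure time choices in the Lighthill-Whitham-Richards model with spillback. Han, Szeto and Friesz proved existence under a continuity hypothesis on the delay operator. We remove that hypothesis for this model. For the usual scheduling costs and a sufficiently early start of the horizon, a BR-DUE exists for every positive tolerance. The network is arbitrary: it may have junctions of any degree and cycles that can gridlock. Endogenous tolerances need only be bounded away from zero.

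This range of tolerances is optimal. We construct a network with four origin-destination pairs, standard merges and diverges, and a continuous delay operator, on which no exact dynamic user equilibrium exists. On the same network, existence also fails for a continuous and strictly positive endogenous tolerance.
\end{abstract}

\section{Introductory remarks}

In a {\it dynamic user equilibrium} (DUE), every traveler uses a route and a departure time of least cost (Friesz et al., 1993). In a {\it boundedly rational} DUE (BR-DUE), the cost may exceed the least cost by a tolerance. In the {\it variable tolerance} version (VT-BR-DUE), the tolerance depends on the path and on the departure rates.

Han, Szeto and Friesz (2015) prove that a VT-BR-DUE exists under three hypotheses: a mild condition on the cost functions, continuity of a modified delay operator, and continuity of the tolerances together with a positive lower bound on them. The second hypothesis is the difficult one when queues spill back. In the {\it Lighthill-Whitham-Richards} (LWR) model with general junctions, the network loading problem can be ill posed (Bressan and Yu, 2015), and gridlock can make travel times infinite. This paper determines the tolerances for which existence is guaranteed in that model.

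\subsection{Some literature on existence}

Exact equilibria are known to exist when the delay on a link depends only on its own inflow (Meunier and Wagner, 2010; Bressan and Han, 2013; Han, Friesz and Yao, 2013). Graf and Harks (2022) state an abstract theorem for bounded departure rates and a delay operator that maps weakly convergent sequences to strongly convergent ones. With spillback, Bressan and Nguyen (2015) obtain equilibria by placing a buffer in each junction. Sering and Vargas Koch (2018) treat route choice for a single origin-destination pair.

For the usual junctions without buffers, the closest work is by Han, Piccoli and Friesz (2016). They use wave-front tracking to study norm continuity of the delay operator on networks of merges and diverges, with the existence of DUE as a motivation. For the loading problem with prescribed routes, Garavello and Piccoli (2005) prove existence for perturbations of constant data. Szeto and Lo (2006) point out that physical queues may destroy equilibria by making travel times discontinuous. The obstruction found here is different, since our delay operator is continuous.

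\subsection{Contributions of this paper}

\begin{enumerate}
\item {\it Network loading.} A solution exists for all integrable departure rates, any concave fundamental diagrams, and junctions of any degree governed by the rule of Section \ref{secjunction} (Theorem \ref{thmload}).
\item {\it Existence.} A VT-BR-DUE exists on every such network, with no continuity hypothesis on the delays or the tolerances (Theorem \ref{thmmain}). Finite travel times are a conclusion, not an assumption.
\item {\it Non-existence.} An exact DUE need not exist (Theorem \ref{thmno}), and the positive lower bound on the tolerances cannot be replaced by positivity (Corollary \ref{corsharp}). The example satisfies conditions A1--A3, which Han, Szeto and Friesz (2015) quote as sufficient for a DUE. Those conditions therefore do not suffice for general loading models.
\end{enumerate}

Section \ref{secnot} sets up the model and Section \ref{secload} analyzes the network loading. Sections \ref{secexist} and \ref{secno} present the existence and non-existence results. The longer proofs are in the appendices.

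\section{Notation, background, and definitions}\label{secnot}

\subsection{Exact and boundedly rational equilibria}

Departures take place in $[t_0,t_f]$. Each origin-destination (O-D) pair $(i,j)$ has a demand $Q_{ij}>0$ and a finite nonempty set of paths $\mathcal P_{ij}$. Let $Q=\sum Q_{ij}$. The feasible departure rates form the set
$$
\Lambda=\Big\{h=(h_p):~h_p\in L^2_+[t_0,t_f],\quad \sum_{p\in\mathcal P_{ij}}\int_{t_0}^{t_f}h_p(t)\,dt=Q_{ij}\quad\forall (i,j)\Big\}.
$$
A traveler who departs at time $t$ on $p\in\mathcal P_{ij}$ arrives at a time $\tau_p(t)\le+\infty$ and pays
$$
\Psi_p(t)=\phi_{ij}(t)+\psi_{ij}(\tau_p(t)).
$$
Throughout, $\phi_{ij},\psi_{ij}:\mathbb R\to\mathbb R$ are continuous, $\psi_{ij}$ is nondecreasing, and $\psi_{ij}(+\infty)=\sup\psi_{ij}$. We write $v_{ij}=\min_{p\in\mathcal P_{ij}}\operatorname{essinf}_{[t_0,t_f]}\Psi_p$.

\begin{definition}{\bf (VT-BR-DUE, BR-DUE and DUE)}
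Let $\varepsilon^p_{ij}:\Lambda\to\mathbb R_+$ be given. A vector $h\in\Lambda$, together with a loading of $h$ (Definition \ref{defload}), is a VT-BR-DUE if, for almost every $t$,
$$
h_p(t)>0,~p\in\mathcal P_{ij}\quad\Longrightarrow\quad \Psi_p(t)\le v_{ij}+\varepsilon_{ij}^p(h).
$$
It is a BR-DUE with tolerance $\varepsilon$ if $\varepsilon^p_{ij}\equiv\varepsilon$, and a DUE if $\varepsilon^p_{ij}\equiv0$.
\end{definition}

When the loading is unique, $\Psi$ is an operator on $\Lambda$ and this is the definition of Han, Szeto and Friesz (2015).

\subsection{Link dynamics}

A link $a$ has length $\ell_a>0$ and a concave Lipschitz fundamental diagram $F_a$ on $[0,\rho_a^{jam}]$. The diagram vanishes at both ends and attains its maximum $C_a>0$ at $\rho_a^c$. The free-flow time, the backward wave time and the storage are
$$
d_a=\ell_a/F_a'(0+),\qquad b_a=\ell_a/|F_a'(\rho_a^{jam}-)|,\qquad K_a=\ell_a\rho_a^{jam}.
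$$
We use the variational form of the LWR model (Daganzo, 2005). For $r\ge0$ let
$$
g_a(r)=\max_\rho\{rF_a(\rho)-\ell_a\rho\},\qquad \bar g_a(r)=\max_\rho\{rF_a(\rho)+\ell_a\rho\}.
$$
Both functions are convex, nondecreasing and $C_a$-Lipschitz. The first vanishes exactly on $[0,d_a]$, and the second equals $K_a$ on $[0,b_a]$. Taking $\rho=\rho_a^c$ gives
\begin{equation}\label{kernel}
g_a(r)\ge C_ar-\ell_a\rho_a^c,\qquad \bar g_a(r)\ge C_ar+\ell_a\rho_a^c .
\end{equation}
Each origin is fed by a {\it source}, which is a point queue with a discharge capacity $C_a>0$. For a source we put $d_a=0$ and $g_a(r)=C_ar$. Links and sources are called {\it arcs}. A path is a source followed by distinct consecutive links. The set $\mathcal P_a$ of paths using arc $a$ is assumed nonempty.

Let $U_a$ and $V_a$ be the cumulative numbers of vehicles that have entered and left $a$. They vanish for $t\le t_0$. Define
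\begin{equation}\label{AB}
A_a(t)=\min_{r\ge d_a}\{U_a(t-r)+g_a(r)\},\qquad B_a(t)=\min_{r\ge b_a}\{V_a(t-r)+\bar g_a(r)\},
\end{equation}
the latter for links only. The minima do not change if taken over $r\ge0$. Both $A_a$ and $B_a$ are nondecreasing and $C_a$-Lipschitz. The demand and the supply are
$$
D_a(t)=\begin{cases}C_a& V_a(t)<A_a(t)\\ A_a'(t)&V_a(t)=A_a(t)\end{cases}
\qquad
S_a(t)=\begin{cases}C_a& U_a(t)<B_a(t)\\ B_a'(t)&U_a(t)=B_a(t).\end{cases}
$$
For triangular diagrams this is the continuous-time link transmission model (Yperman et al., 2005; Han, Piccoli and Szeto, 2016).

\subsection{Junctions}\label{secjunction}

Each arc $a$ carries a continuous, increasing, strictly concave function $H_a$ on $[0,C_a]$ with infinite slope at $0$. Consider a node with incoming arcs $a$, outgoing links $e$, and turning ratios $\theta_{ae}\in[0,1]$. The outflows $q=(q_a)$ are the unique solution of
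\begin{equation}\label{junction}
\max~H(q)=\sum_aH_a(q_a)\qquad\text{subject to}\quad 0\le q_a\le D_a,\quad \sum_a\theta_{ae}q_a\le S_e .
\end{equation}
Vehicles whose path ends at the node face no supply constraint. Junction rules based on concave maximization go back to Holden and Risebro (1995). With $H_a(q)=\sqrt{\pi_aq}$, rule \eqref{junction} reduces at merges and diverges to the rules of Daganzo (1995). A merge passes the total flow $\min\{\sum D_a,S_e\}$, with $q_a\ge\min\{D_a,S_e\pi_a/\sum\pi_{a'}\}$. A diverge passes $\min\{D_a,\min_eS_e/\theta_{ae}\}$.

\begin{definition}\label{defload}{\bf (Loading)}
A loading of $h$ consists of nondecreasing absolutely continuous path counts $U_a^p,V_a^p$ $(p\in\mathcal P_a)$, vanishing for $t\le t_0$ and with sums $U_a,V_a$, such that:
\begin{enumerate}
\item $(U_a^p)'=h_p$ on the source of $p$, and $U_e^p=V_a^p$ if $e$ follows $a$ on $p$.
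\item $V_a\le A_a$ on arcs, and $U_a\le B_a$ on links.
\item (First-in-first-out) $V_a^p=\Theta_a^p\circ V_a$, where the $1$-Lipschitz function $\Theta_a^p$ is defined by $U_a^p=\Theta_a^p\circ U_a$.
\item There are measurable shares $\theta_a^p\ge0$, summing to one over $p$, with $(V_a^p)'=\theta_a^pV_a'$. At every node and almost every time, $(V_a')$ solves \eqref{junction}, where $\theta_{ae}$ is the sum of $\theta_a^p$ over the paths on which $e$ follows $a$.
\end{enumerate}
\end{definition}

The exit time from $a$ is $\lambda_a(t)=\inf\{s\ge t+d_a: V_a(s)\ge U_a(t)\}$, with $\lambda_a(+\infty)=+\infty$. It is nondecreasing in $t$, and $V_a^p(\lambda_a(t))=U_a^p(t)$ whenever it is finite. The arrival time $\tau_p$ is the composition of the exit times along $p$.

\section{Properties of the network loading}\label{secload}

We construct loadings by an explicit scheme. Let $s_k=t_0+k/n$, where $1/n$ is smaller than $d_a$ and $b_a$ on all links. Extend $\Theta^p_a$ to $m<0$ by $\Theta_a^p(m)=m/|\mathcal P_a|$. On $[s_k,s_{k+1})$, solve \eqref{junction} with the constant data
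\begin{align}
D_a^n&=\min\big\{C_a,~n[A_a(s_{k+1})-V_a(s_k)]\big\},\nonumber\\
S_a^n&=\min\big\{C_a,~n[B_a(s_{k+1})+(k+1)/n^2-U_a(s_k)]\big\},\label{scheme}\\
\theta_a^{p,n}&=n\big[\Theta_a^p(V_a(s_k))-\Theta_a^p(V_a(s_k)-1/n)\big].\nonumber
\end{align}
Then set $(V_a^p)'=\theta_a^{p,n}q_a$ and define $U_a^p$ by item 1 of Definition \ref{defload}. By induction, $V_a(s_k)\le A_a(s_k)$ and $U_a(s_k)\le B_a(s_k)+k/n^2$. Hence $D_a^n$ and $S_a^n$ are at least the averages of $A_a'$ and $B_a'$ over the step, and $S_a^n>0$.

For positive supplies the feasible set of \eqref{junction} varies continuously with the data, and so does the maximizer. Therefore, for fixed $n$, the counts depend continuously on $h\in L^1$, uniformly on bounded time intervals.

\begin{theorem}\label{thmload}{\bf (Existence of a loading)}
Let $h^n\to h$ in $L^1$, where $n$ runs through any sequence tending to infinity. Along a subsequence, the counts produced by \eqref{scheme} from $h^n$ converge locally uniformly to a loading of $h$.
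\end{theorem}

Call a network a {\it merge-diverge network} if each node has one of three properties: it has one incoming arc, all paths reaching it continue on the same link, or all paths reaching it end there.

\begin{proposition}\label{propunique}{\bf (Uniqueness and continuity)}
On a merge-diverge network the loading is unique. Moreover, $\tau_p(t)\in(-\infty,+\infty]$ is jointly continuous in $t$ and $h\in L^1$.
\end{proposition}

Both proofs are given in Appendix \ref{appload}. Proposition \ref{propunique} is a result of the kind obtained by Han, Piccoli and Friesz (2016), here for all integrable departure rates. It is not used in the existence proof.

\section{Existence of VT-BR-DUE and BR-DUE}\label{secexist}

Either of the following conditions will suffice.

\medskip
\noindent{\bf B1.} There are $L,\Delta>0$ such that each $\phi_{ij}$ is $L$-Lipschitz and $\psi_{ij}(s')-\psi_{ij}(s)\ge\Delta(s'-s)$ for $s<s'$.

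\smallskip
\noindent{\bf B2.} Every directed cycle contains a link with $K_a>Q$. (This holds on acyclic networks.)

\begin{theorem}\label{thmmain}{\bf (Existence of VT-BR-DUE)}
Assume {\bf B1} or {\bf B2}. There is a constant $X$, depending only on the network, on $Q$ and (under {\bf B1}) on $L/\Delta$, with the following property. If
\begin{equation}\label{horizon}
\phi_{ij}(t_0)+\psi_{ij}(t_0)>\min_{t\in[t_0,t_f]}\{\phi_{ij}(t)+\psi_{ij}(t+X)\}\qquad\forall(i,j),
\end{equation}
then for every $\varepsilon>0$ there is a BR-DUE with tolerance $\varepsilon$, piecewise constant departure rates, and finite travel times for all travelers. Consequently, a VT-BR-DUE exists for all tolerance functionals that are bounded away from zero, continuous or not.
\end{theorem}
\begin{proof}
See Appendix \ref{appmain}.
\end{proof}

\begin{corollary}\label{corstd}{\bf (Scheduling costs)}
Let $\Psi_p(t)=\alpha(\tau_p(t)-t)+f(\tau_p(t)-T_{ij})$, where $f$ is continuous, $f(s)+\beta s$ is nondecreasing for some $\beta<\alpha$, $\alpha>0$, and $f(s)\to+\infty$ as $s\to-\infty$. Fix any network, demands and $t_f$. For all sufficiently early $t_0$, a BR-DUE exists for every $\varepsilon>0$.
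\end{corollary}
\begin{proof}
Take $\phi_{ij}(t)=-\alpha t$ and $\psi_{ij}(s)=\alpha s+f(s-T_{ij})$. Then {\bf B1} holds with $\Delta=\alpha-\beta$. The left side of \eqref{horizon} is $f(t_0-T_{ij})$, which tends to $+\infty$ as $t_0\to-\infty$. The right side is at most its value at $t=t_f$.
\end{proof}

\begin{remark}
Condition \eqref{horizon} makes explicit the long horizon that Han, Szeto and Friesz (2015) invoke within their proof. Some such condition is necessary. On a single link of capacity $C$ with $\phi=0$ and $\psi(s)=s$, the least cost is the earliest possible arrival time. At most $C\varepsilon$ vehicles arrive within $\varepsilon$ of it, so there is no BR-DUE when $C\varepsilon<Q$.
\end{remark}

The proof under {\bf B1} must exclude gridlock. The idea is that a long delay requires a congested link, and the vehicles on that link leave within the longest delay acceptable to any traveler. This acceptable delay grows at most linearly in time. It can therefore become large only after many disjoint batches of vehicles have passed, and the demand $Q$ limits their number.

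\section{Non-existence of DUE}\label{secno}

\begin{theorem}\label{thmno}{\bf (Non-existence at zero tolerance)}
There is a merge-diverge network with four O-D pairs, triangular fundamental diagrams and capacity-proportional merge priorities that has no DUE on any horizon containing $[-3,12]$. All simple paths are available, the costs are of the form in Corollary \ref{corstd}, and both {\bf B1} and {\bf B2} hold.
\end{theorem}

\subsection{The network}

There are four merges $M_1,\dots,M_4$. Merge $M_k$ has two incoming links: a {\it main link}, and a {\it ramp} of capacity $R_k$ preceded by a {\it feeder} link. Its outgoing link has capacity $E_k$ and ends at a diverge. O-D pair $k$ has demand $1000$ and the following {\it itinerary}. It enters $M_k$ by the feeder and the ramp, and the other listed merges by the main link.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c|c|c|c}
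$k$&itinerary&$R_k$&$E_k$&$a_k$&$\bar w_k$&$J_k$\\\hline
1&$M_2,\,M_1,\,M_3$&60&62&$7$&$35/6$&$(0,\,131/12)$\\
2&$M_1,\,M_2$&9&363&$-1/4$&$2/3$&$(-21/20,\,13/12)$\\
3&$M_3,\,M_4$&2&61&$22/3$&$35/6$&$(1/3,\,45/4)$\\
4&$M_4,\,M_1$&3&4&$23/3$&$35/6$&$(2/3,\,139/12)$
\end{tabular}
\end{center}
Each leg leading from an origin or a diverge to a merge or a destination uses its own links. The one exception is that pairs 2 and 4 join at an auxiliary merge before the main link of $M_1$. The free-flow times are:
\begin{itemize}
\item $1/12$ from $M_1$ to $M_2$, and from $M_2$ to $M_1$;
\item $1/3$ from $M_1$ to $M_3$, from $M_3$ to $M_4$, and from $M_4$ to $M_1$;
\item $1$ from each origin to its first merge, and from the last merge to the destination.
\end{itemize}
Pair $k$ also has a {\it bypass}, a single link from its origin to its destination. The free-flow time $c_k$ of the bypass exceeds that of the itinerary by $\bar w_k$.

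All remaining capacities, including those of the sources, equal $W=10^6$. We take $H_a(q)=\sqrt{C_aq}$ and choose each $b_a$ so large that $K_a=C_a(d_a+b_a)>Q$. The merges form two directed cycles that share only $M_1$. Hence the itinerary and the bypass are the only simple paths of each pair.

The cost of a trip is $\tau-t+f(\tau-T_k)$, where
$$
f(s)=\tfrac56(-s)_++2(s-1)_+
$$
and $T_k$ is $a_k$ plus the free-flow time from $M_k$ to destination $k$. Put
$$
w_k(s)=\bar w_k-f(s-a_k),\qquad \Gamma_k(s)=s-w_k(s).
$$
The interval $J_k$ in the table is $\{s:w_k(s)>0\}$. The function $\Gamma_k$ is increasing, with slopes $1/6$, $1$ and $3$.

\subsection{The equilibrium equations}

Let $x_k$ and $y_k$ be the flows entering $M_k$ from the main link and from the ramp, and let $Y_k(s)=\int_{-\infty}^sy_k$. Let $N_k(u)$ be the number of vehicles on itinerary $k$ that would reach $M_k$ by time $u$ at free flow.

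\begin{lemma}\label{lemstruct}{\bf (Structure of a DUE)}
In any DUE, vehicles are delayed only on feeders and ramps, and for each $k$,
$$
N_k\circ\Gamma_k=Y_k,\qquad y_k=\min\{R_k,\,E_k-x_k\}~\text{ a.e.\ on }J_k,\qquad y_k=0~\text{ a.e.\ outside }J_k .
$$
\end{lemma}
\begin{proof}
See Appendix \ref{appstruct}.
\end{proof}

Thus the departure rate of a pair anticipates the later discharge of its ramp, on a rescaled clock. The network feeds this signal back to $M_1$.

\begin{proof}[Proof of Theorem \ref{thmno}]
Suppose that a DUE exists. All identities below hold almost everywhere. On $[0,7]$ define
$$
z=60-y_1=(x_1-2)_+,\qquad \hat z=\min\{z,1\}.
$$

\noindent{\bf Part 1.} Let $0<t<1$. Pair 4 does not reach $M_1$ before time $1$, so $x_1(t)=N_2'(t+\frac1{12})$. Since $\Gamma_2(s)=3s-\frac{13}6$ on $[\frac34,\frac{13}{12}]$, we get $x_1(t)=\frac13y_2(s)$ with $s=\frac t3+\frac34$. Since $\Gamma_1(s')=s'/6$ on $[0,7]$,
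$$
x_2(s)=N_1'(s+\tfrac1{12})=6y_1(6s+\tfrac12)=360-6z(2t+5).
$$
Hence $y_2(s)=\min\{9,\,363-x_2(s)\}=3+6\hat z(2t+5)$, and
\begin{equation}\label{back}
z(t)=\big(2\hat z(2t+5)-1\big)_+\qquad(0<t<1).
\end{equation}

\noindent{\bf Part 2.} Let $1<t<7$. Pair 2 no longer passes $M_1$, because $N_2$ is constant after $\Gamma_2(\frac{13}{12})=\frac{13}{12}$. Following the cycle $M_1,M_3,M_4,M_1$, we find
$$
y_3(t-\tfrac23)=\min\{2,\,61-y_1(t-1)\}=1+\hat z(t-1),\qquad
x_1(t)=y_4(t-\tfrac13)=3-\hat z(t-1).
$$
Hence
\begin{equation}\label{forward}
z(t)=1-\hat z(t-1)\qquad(1<t<7).
\end{equation}

\noindent{\bf Part 3.} By \eqref{back} and \eqref{forward}, $0\le z\le1$, so $\hat z=z$. For $u\in(0,1)$, \eqref{forward} gives $z(u+5)=1-z(u)$ and $z(u+6)=z(u)$. Then \eqref{back} becomes
\begin{equation}\label{doubling}
z\big(\tfrac u2\big)=\big(1-2z(u)\big)_+,\qquad z\big(\tfrac{u+1}2\big)=\big(2z(u)-1\big)_+ .
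\end{equation}
Let $Z=\{u\in(0,1):0<z(u)<1\}$. At least one of the two values in \eqref{doubling} is zero, and both lie in $\{0,1\}$ if $u\notin Z$. Thus $|Z|\le|Z|/2$, and $z$ takes only the values $0$ and $1$.

Now \eqref{doubling} reads $z(\frac u2)=1-z(u)$ and $z(\frac{u+1}2)=z(u)$. The mean of $z$ over $(0,1)$ is therefore $1/2$, and by induction so is its mean over every dyadic subinterval. By the Lebesgue differentiation theorem $z=1/2$ almost everywhere, a contradiction.
\end{proof}

\begin{remark}
Equation \eqref{doubling} is a variant, with one branch reflected, of the fixed-point-free map of Alspach (1981). Simon (2003) and Levy (2013) used ergodic maps to rule out measurable equilibria in Bayesian and stochastic games. What is new here is the realization of such an obstruction by merging traffic. No link in the example ever fills, so the merge rule and the choice of departure time are enough to cause it.
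\end{remark}

\begin{corollary}\label{corsharp}{\bf (Sharpness)}
Consider this network on a horizon containing $[-3,12]$.
\begin{enumerate}
\item The operator $\Psi$ is continuous from $\Lambda$, with the $L^2$ norm, into the continuous functions with the uniform norm.
\item There is a continuous tolerance $\varepsilon(\cdot):\Lambda\to(0,+\infty)$ that admits no VT-BR-DUE.
\item No sequence of BR-DUEs with tolerances tending to zero converges in $L^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Travel times are finite under {\bf B2}, by Lemmas \ref{lemsupply} and \ref{lemdrain}. So item 1 follows from Proposition \ref{propunique} and the compactness of the horizon. Consequently the average excess cost
$$
\operatorname{gap}(h)=\frac1Q\sum_{(i,j)}\sum_{p\in\mathcal P_{ij}}\int_{t_0}^{t_f}h_p(t)\big(\Psi_p(t)-v_{ij}\big)\,dt
$$
is continuous on $\Lambda$. It is positive by Theorem \ref{thmno}. An equilibrium with tolerance $\varepsilon(h)$ satisfies $\operatorname{gap}(h)\le\varepsilon(h)$. This proves item 3, and also item 2 with $\varepsilon=\operatorname{gap}/2$.
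\end{proof}

In the example, $\phi$ is decreasing and Lipschitz, $\psi$ has slope at least $1/6$, the capacities are finite, and $\Psi$ is continuous. These are conditions A1--A3 of Han, Szeto and Friesz (2015), taken from Theorem 5.6 of Han, Friesz and Yao (2013). The example does not contradict existence for the point-queue model treated in the latter paper, where links do not share capacity.

\section{Concluding remarks}

For the LWR model with spillback and the usual scheduling costs, a sufficiently long horizon guarantees an equilibrium whenever the tolerances are bounded away from zero. This guarantee fails for zero tolerance, and even for strictly positive continuous tolerances. Bounded rationality is thus needed for a general existence theory of this model.

Theorem \ref{thmmain} concerns the loading model of Section \ref{secnot}, not an abstract delay operator. It does not cover junction rules outside the class \eqref{junction}, or instances in which both {\bf B1} and {\bf B2} fail. The network of Section \ref{secno} has cycles, and we have not settled whether a DUE can fail to exist on an acyclic network.

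\appendix

\section{Estimates for the network loading}

\begin{lemma}\label{lemjunction}
There is a nondecreasing function $\delta:(0,\infty)\to(0,\min_aC_a]$ such that the solution of \eqref{junction} satisfies $q_a\ge\min\{D_a,\delta(\sigma)\}$ whenever all supplies at the node are at least $\sigma$.
\end{lemma}
\begin{proof}
Suppose $q_a<\min\{D_a,\sigma/2\}$, and let $\mathbf 1_a$ be the unit vector of $a$. Then $(1-\eta)q+\eta\sigma\mathbf 1_a$ is feasible for small $\eta>0$. Optimality and concavity give
$$
\tfrac\sigma2\,H_a'(q_a+)\le\sum_{a'}\big(H_{a'}(C_{a'})-H_{a'}(0)\big).
$$
Since $H_a'(0+)=+\infty$, this bounds $q_a$ away from zero.
\end{proof}

The next lemma adapts the supply estimate of Han, Piccoli and Friesz (2016).

\begin{lemma}\label{lemsupply}{\bf (Positive supplies)}
Suppose the counts satisfy Definition \ref{defload} up to time $T$. Let $a$ be a link such that $U_a$ is $C_a$-Lipschitz and $U_a\le B_a$ up to time $T+b_a$. If the links leaving the head of $a$ have supplies at least $\sigma$ a.e.\ up to $T$, then $S_a\ge\delta(\sigma)$ a.e.\ up to $T+b_a$.

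Consequently, on each bounded time interval the supplies of all loadings have a common positive lower bound. Under {\bf B2}, for total volume at most $Q$, one bound holds for all times and horizons.
\end{lemma}
\begin{proof}
Drop the index $a$. It suffices to consider $t\le T+b$ with $U(t)=B(t)$ and $U'(t)=B'(t)=S(t)$. Write $B(t)=V(s)+\bar g(r)$ with $r\ge b$ and $s=t-r\le T$.

If $V(s)<A(s)$, then $V'\ge\delta(\sigma)$ a.e.\ just before $s$. So for small $u>0$,
$$
B(t-u)\le V(s-u)+\bar g(r)\le B(t)-\delta(\sigma)u,
$$
and $S(t)\ge\delta(\sigma)$. Otherwise $V(s)=U(s-r')+g(r')$ for some $r'$. Then \eqref{kernel} gives $U(t)\ge U(t-r-r')+C(r+r')$. Thus $U$ has slope $C$ on $[t-r-r',t]$, and $S(t)=C$.

Iteration in time gives the bound on bounded intervals. Under {\bf B2}, a link with $K_a>Q$ has $U_a<B_a$, hence $S_a=C_a$. The other links form an acyclic graph, and we apply the first assertion to them in order from downstream to upstream.
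\end{proof}

\begin{lemma}\label{lemdrain}{\bf (Drainage)}
For $\sigma,\kappa>0$ put $c(\sigma,\kappa)=\min\{\delta(\sigma),\min_ag_a(d_a+\kappa)/\kappa\}>0$. In a loading, $V_a'(s)\ge c(\sigma,\kappa)$ for almost every $s\ge t+d_a+\kappa$ at which $V_a(s)<U_a(t)$ and all supplies are at least $\sigma$.

In particular, let the total volume be at most $Q$ and put $X(\sigma)=\sum_a\big(d_a+1+Q/c(\sigma,1)\big)$. If all supplies are at least $\sigma$ a.e.\ on $[t,t+X(\sigma)]$, then $\tau_p(t)\le t+X(\sigma)$.
\end{lemma}
\begin{proof}
If $V(s)<A(s)$, use Lemma \ref{lemjunction}. Otherwise $V(s)=A(s)=U(s-r)+g(r)<U(t)$ for some $r$, which forces $r>s-t\ge d+\kappa$. From $A(s-u)\le U(s-r)+g(r-u)$ we get
$$
V'(s)=A'(s)\ge g'(r-)\ge g(d+\kappa)/\kappa
$$
almost everywhere. The second assertion follows arc by arc, with $\kappa=1$.
\end{proof}

For $\eta\ge0$ define the regularized exit time
$$
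\lambda_a^\eta(t)=\inf\{s\ge t+d_a:~V_a(s)+\eta(s-t-d_a)\ge U_a(t)\},
$$
with $\lambda_a^\eta(+\infty)=+\infty$, and let $\tau^\eta_p$ be the composition along $p$. For $\eta>0$ the left side of the inequality increases at rate at least $\eta$. Hence $\lambda_a^\eta(t)$ is finite, and jointly continuous in $t$ and the counts under locally uniform convergence.

\begin{lemma}\label{lemarrival}{\bf (Convergence of arrival times)}
Let a sequence of loadings converge locally uniformly to a loading. If $0\le\eta_n\to0$ and $t_n\to t$, then $\tau_p^{\eta_n}(t_n)$, computed in the $n$th loading, converges to $\tau_p(t)$ in $(-\infty,+\infty]$.
\end{lemma}
\begin{proof}
It suffices to treat one arc, and the case $t=+\infty$ is trivial. Let $s_n$ be the regularized exit time in the $n$th loading. Any finite limit point $s$ of $(s_n)$ satisfies $s\ge t+d$ and $V(s)\ge U(t)$. So $\liminf s_n\ge\lambda(t)$.

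Now let $s=\lambda(t)<\infty$, and suppose $s_n>s+2\kappa$ for some $\kappa>0$ and infinitely many $n$. For large such $n$ we have $V^n<U^n(t_n)$ on $[s+\kappa,s+2\kappa]$ and $s+\kappa\ge t_n+d+\kappa/2$. Lemmas \ref{lemsupply} and \ref{lemdrain} give $U^n(t_n)>V^n(s+\kappa)+c\kappa$ with $c>0$ independent of $n$. In the limit $U(t)\ge U(t)+c\kappa$, which is impossible.
\end{proof}

The last estimate follows the argument of Crandall and Tartar (1980).

\begin{lemma}\label{lemcontract}{\bf ($L^1$ contraction)}
Let $A,\tilde A$ be obtained by \eqref{AB} from nondecreasing absolutely continuous counts $U,\tilde U$. Then
$$
\int_{t_0}^{T+d}|A'-\tilde A'|\le\int_{t_0}^{T}|U'-\tilde U'|.
$$
The same holds for $B$ and $V$, with $b$ in place of $d$.
\end{lemma}
\begin{proof}
First suppose that $U-\tilde U$ is nondecreasing. Let $t<t'$, and write $A(t')=U(s)+g(t'-s)$ and $\tilde A(t)=\tilde U(\tilde s)+g(t-\tilde s)$. If $s\ge\tilde s$, bound $A(t)$ using the time $\tilde s$ and $\tilde A(t')$ using the time $s$. If $s<\tilde s$, bound $A(t)$ using $s$ and $\tilde A(t')$ using $\tilde s$, and apply the convexity of $g$. In both cases $A(t)+\tilde A(t')\le A(t')+\tilde A(t)$. So $A'\ge\tilde A'$.

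In general, let $\hat U'=\max\{U',\tilde U'\}$. Then $\hat A'\ge\max\{A',\tilde A'\}$, and
$$
\int_{t_0}^{T+d}(A'-\tilde A')_+\le(\hat A-\tilde A)(T+d)\le\sup_{s\le T}(\hat U-\tilde U)(s)=\int_{t_0}^T(U'-\tilde U')_+ .
$$
Exchange $U$ and $\tilde U$ and add. The proof for $B$ is identical.
\end{proof}

\section{Proofs of Theorem \ref{thmload} and Proposition \ref{propunique}}\label{appload}

Let $\mu>0$ be such that $2\mu\le d_a,b_a$ on all links.

\subsection{Proof of Theorem \ref{thmload}}

A superscript $n$ marks quantities of the scheme. The $V_a^{p,n}$ are uniformly Lipschitz, so along a subsequence all counts converge locally uniformly. The outflows $q^n_a=(V_a^n)'$ then converge weakly to $q_a=V_a'$ on bounded intervals. The limit satisfies items 1 and 2 of Definition \ref{defload}, and $U_a',V_a'\le C_a$ on links.

We show by induction on $T=t_0,\,t_0+\mu,\dots$ that the limit is a loading up to time $T$ and that $(V_a^{p,n})'\to(V_a^p)'$ in $L^1(t_0,T)$. Assume this for $T$, and let $I=(t_0,T+\mu)$. Since the limit is fixed, we may pass to further subsequences freely.

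\medskip\noindent{\bf Part 1: demands and supplies.} By Lemma \ref{lemcontract}, $(A_a^n)'\to A_a'$ and $(B_a^n)'\to B_a'$ in $L^1(t_0,T+2\mu)$. Their averages over the time steps have the same limits in $L^1(I)$, and hence almost everywhere along a subsequence. Where $V_a<A_a$ we have $D_a^n=C_a$ for large $n$, and likewise for supplies. Thus
\begin{equation}\label{liminf}
\liminf_nD_a^n\ge D_a,\qquad\liminf_nS_a^n\ge S_a\ge\sigma\qquad\text{a.e.\ on }I,
\end{equation}
where $\sigma>0$ comes from Lemma \ref{lemsupply}.

\medskip\noindent{\bf Part 2: shares.} Fix an arc and a path through it, and drop the index $a$. Put $T'=T$ for a link and $T'=t_f$ for a source. Then $V^n\le U^n(T')$ on $I$ for large $n$. Let $\xi^p$ be a Borel version of $(\Theta^p)'$ on $[0,U(T')]$, chosen so that these functions are nonnegative and sum to one over $p$. Extend it by $1/|\mathcal P_a|$, and define $\xi^{p,n}$ likewise. Norms below are taken on a bounded interval containing $[-C-1,\,\sup_nU^n(T')]$.

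For continuous $\chi$, a change of variables and the induction hypothesis give
$$
\int_0^{U^n(T')}|\xi^{p,n}-\chi|=\int_{t_0}^{T'}\big|(U^{p,n})'-\chi(U^n)(U^n)'\big|~\longrightarrow~\int_0^{U(T')}|\xi^p-\chi| .
$$
Taking $\chi$ close to $\xi^p$ shows that $\|\xi^{p,n}-\xi^p\|_1\to0$.

Set $\theta^p(t)=\xi^p(V(t))$. The share $\theta^{p,n}(t)$ is the average of $\xi^{p,n}$ over a subinterval of length $1/n$ of $[V^n(t)-(C+1)/n,\,V^n(t)]$. Hence, uniformly on $I$,
$$
|\theta^{p,n}(t)-\theta^p(t)|\le n\int_{V^n(t)-(C+1)/n}^{V^n(t)}|\xi^{p,n}-\chi|+|\chi-\xi^p|(V(t))+o(1).
$$
Multiply by $q^n$ and integrate over $I$. The first term contributes at most $(C+1)\|\xi^{p,n}-\chi\|_1$. By weak convergence, the second tends to $\int_I|\chi-\xi^p|(V)\,q\le\|\chi-\xi^p\|_1$. As $\chi$ is arbitrary,
\begin{equation}\label{shares}
\int_I|\theta^{p,n}-\theta^p|\,q^n\longrightarrow0 .
\end{equation}
It follows that $(V^p)'=\theta^pq$ and $V^p=\Theta^p\circ V$ on $I$.

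\medskip\noindent{\bf Part 3: the junction rule.} Fix a node, and let $q^*(t)$ solve \eqref{junction} with the limit data $(D,S,\theta)$. The limit flow $q(t)$ is feasible for this problem. Indeed, it respects the capacities, $V_a'=A_a'$ a.e.\ on $\{V_a=A_a\}$, and $U_e'=B_e'$ a.e.\ on $\{U_e=B_e\}$. So $H(q)\le H(q^*)$.

Pass to a subsequence along which the integrands in \eqref{shares} tend to zero a.e., and fix a typical $t$. If $D_a(t)=0$, then $q_a^*(t)=0$. If $D_a(t)>0$, then $\liminf q_a^n(t)>0$ by \eqref{liminf} and Lemma \ref{lemjunction}, so $\theta_a^{p,n}(t)\to\theta_a^p(t)$. Together with \eqref{liminf}, this shows that for $0<\eta<1$ the vector $(1-\eta)q^*(t)$ is feasible for the $n$th problem when $n$ is large. Hence $\liminf H(q^n)\ge H(q^*)$ almost everywhere.

We finish with the strict convexity argument of Visintin (1984). The concave functional $\int_IH$ is weakly upper semicontinuous. With Fatou's lemma this gives
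$$
\limsup_n\int_I\Big[H\Big(\frac{q^n+q}2\Big)-\frac{H(q^n)+H(q)}2\Big]\le\frac12\int_I\big[H(q)-H(q^*)\big]\le0 .
$$
The integrand on the left is nonnegative. Therefore $H(q)=H(q^*)$ a.e., which means $q=q^*$. Moreover, strict concavity on a compact box forces $q^n\to q$ in measure, hence in $L^1(I)$. By \eqref{shares}, $(V_a^{p,n})'\to(V_a^p)'$ in $L^1(I)$. The induction is complete.\qed

\subsection{Proof of Proposition \ref{propunique}}

Let two loadings, the second marked by tildes, agree up to time $T$. On $[T,T+\mu]$ they have the same $A_a$ and $B_a$, and the same $\Theta_a^p$ on the relevant range. We treat each node separately. If all paths end at the node, then $V_a'=D_a$, which gives $V_a=A_a=\tilde V_a$.

\medskip\noindent{\bf One incoming arc.} Let $\Theta_e$ be the sum of the $\Theta^p$ over the paths that turn into $e$, and put
$$
G(m)=\int_0^m\max\Big\{\frac1C,\,\max_e\frac{\Theta_e'}{C_e}\Big\}.
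$$
Then $(G\circ V)'=\max\{V'/C,\max_eU_e'/C_e\}\le1$. Consider a typical time at which $V>\tilde V$. There $\tilde D=C$, so either $\tilde V'=C$, or $\tilde U_e'=\tilde S_e>0$ for some $e$.

In the second case $\tilde U_e<B_e$. Otherwise $\Theta_e(\tilde V)=B_e\ge\Theta_e(V)$, so $\Theta_e$ is constant between $\tilde V$ and $V$, and $\tilde U_e'=0$. Hence $\tilde S_e=C_e$.

In both cases $(G\circ\tilde V)'=1$. So $G\circ V-G\circ\tilde V$ cannot increase where it is positive. Thus $V\le\tilde V$, and equality follows by symmetry.

\medskip\noindent{\bf A single outgoing link.} Here $q_a=\min\{D_a,\varphi_a(\zeta)\}$, where $\varphi_a(\zeta)$ maximizes $H_a(q)-\zeta q$ on $[0,C_a]$. The function $\varphi_a$ is nonincreasing, and the multiplier $\zeta\ge0$ is positive only if $\sum q_a=S$. Let
$$
\mathcal E=\max\Big\{\sum_a(V_a-\tilde V_a)_+,~\sum_a(\tilde V_a-V_a)_+\Big\}.
$$
Consider a typical time at which the first sum attains the maximum, and let $\mathcal I=\{a:V_a>\tilde V_a\}$. Then $D_a\le\tilde D_a$ on $\mathcal I$, $D_a\ge\tilde D_a$ off $\mathcal I$, and $S\le\tilde S$.

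If $\zeta\ge\tilde\zeta$, then $q_a\le\tilde q_a$ on $\mathcal I$. If $\zeta<\tilde\zeta$, then $\sum\tilde q_a=\tilde S\ge\sum q_a$, and $q_a\ge\tilde q_a$ off $\mathcal I$. Either way $\mathcal E'=\sum_{\mathcal I}(q_a-\tilde q_a)\le0$. The other case is symmetric, so $\mathcal E=0$.

\medskip\noindent{\bf Continuity.} Let $h^m\to h$ in $L^1$. By uniqueness and Theorem \ref{thmload}, we can choose $n(m)\ge m$ such that the scheme applied to $h^m$ is within $1/m$ of the loading of $h^m$ on $[t_0,t_0+m]$. By the same two facts, these scheme solutions converge to the loading of $h$. Hence the loadings of $h^m$ do too. Apply Lemma \ref{lemarrival} with $\eta_n=0$.\qed

\section{Proof of Theorem \ref{thmmain}}\label{appmain}

The constant $X$ is specified in Part 3. The use of piecewise constant rates and of the monotonicity of $\tau_p$ follows Han, Szeto and Friesz (2015). Under {\bf B1} we may assume $\varepsilon\le2\Delta$.

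Choose numbers $m_{ij}$ strictly between the two sides of \eqref{horizon}. Take a partition $t_0<t_1<\dots<t_N=t_f$ so fine that, for every O-D pair:
\begin{itemize}
\item $\phi_{ij}$ varies by at most $\varepsilon/2$ on each cell;
\item $\phi_{ij}+\psi_{ij}>m_{ij}$ on $[t_0,t_1]$;
\item $\phi_{ij}(t_k)+\psi_{ij}(t_k+X)<m_{ij}$ for some $k\ge1$.
\end{itemize}

\noindent{\bf Part 1: a finite game.} Each traveler either chooses a path $p$ and a cell $[t_{k-1},t_k]$, or stays at home at cost $m_{ij}$. Departures are uniform within each cell. For fixed $n$ and $\eta>0$, assign to $(p,k)$ the cost $\phi_{ij}(t_k)+\psi_{ij}(\tau_p^\eta(t_k))$, computed from the scheme \eqref{scheme}. These costs are continuous on a product of simplices. By Kakutani's theorem there is an equilibrium $h^{n,\eta}$, in which only cheapest options are used.

Let $n\to\infty$ along a subsequence. By Theorem \ref{thmload} and the continuity of $\tau_p^\eta$, we obtain an equilibrium $h^\eta$ for the costs computed with $\tau_p^\eta$ from a loading of $h^\eta$.

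Now let $\eta\to0$ along a sequence for which $h^\eta\to h$. For each $\eta$ pick $n\ge1/\eta$ such that $h^{n,\eta}$ is within $\eta$ of $h^\eta$ and its counts are within $\eta$ of that loading on $[t_0,t_0+1/\eta]$. Theorem \ref{thmload}, applied to these scheme solutions, shows that a subsequence of the loadings converges to a loading of $h$. By Lemma \ref{lemarrival}, the costs converge to $\Psi_p(t_k)$.

We thus obtain finite numbers $u_{ij}\le m_{ij}$ with two properties. First, $\Psi_p(t_k)\ge u_{ij}$ for all $p\in\mathcal P_{ij}$ and $k\ge1$, with equality if $(p,k)$ is used. Second, nobody of pair $(i,j)$ stays at home unless $u_{ij}=m_{ij}$.

\medskip\noindent{\bf Part 2: all departure times.} Since $\psi_{ij}\circ\tau_p$ is nondecreasing, $\Psi_p\le\Psi_p(t_k)+\varepsilon/2$ on $[t_{k-1},t_k]$ and $\Psi_p\ge\Psi_p(t_k)-\varepsilon/2$ on $[t_k,t_{k+1}]$. On the first cell, $\Psi_p\ge\phi_{ij}+\psi_{ij}>u_{ij}$. Therefore
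\begin{equation}\label{band}
\Psi_p\ge u_{ij}-\varepsilon/2~\text{ on }[t_0,t_f],\qquad\Psi_p\le u_{ij}+\varepsilon/2~\text{ on used cells}.
\end{equation}
It remains to prove that
\begin{equation}\label{goal}
u_{ij}\le\phi_{ij}(t_k)+\psi_{ij}(t_k+X)\qquad\forall k\ge1 .
\end{equation}
Indeed, \eqref{goal} gives $u_{ij}<m_{ij}$, so $h\in\Lambda$. Then \eqref{band} shows that $h$ is a BR-DUE with tolerance $\varepsilon$.

\medskip\noindent{\bf Part 3: proof of \eqref{goal}.} Under {\bf B2}, take $X=X(\sigma)$, with $\sigma$ the uniform supply bound of Lemma \ref{lemsupply}. By Lemma \ref{lemdrain} every trip takes at most $X$, and \eqref{goal} follows.

Assume {\bf B1}. Put $X_0=X(\min_aC_a)$, $\nu=\min\ell_a\rho_a^c>0$ (over links) and $\kappa=1+L/\Delta$. Define
$$
X_1=X_0+2,\qquad X_m^*=X_m+(\kappa+1)X_0+1,\qquad X_{m+1}=X_m+\kappa X_m^*,
$$
and let $X=X_{\bar m}$ with $\bar m=\lfloor Q/\nu\rfloor+1$. The longest acceptable delay is measured by
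$$
G(t)=\max_{(i,j)}\psi_{ij}^{-1}\big(u_{ij}-\phi_{ij}(t)\big)-t .
$$
This function is $\kappa$-Lipschitz, and $G(t_0)\le0$. By \eqref{band} and $\varepsilon\le2\Delta$, every used trip departing at $t$ takes at most $G(t)+1$; in particular it ends in finite time. Also, for each $t\in[t_0,t_f]$ some path takes at least $G(t)-1$. To prove \eqref{goal} it suffices to show that $G<X$ on $[t_0,t_f]$.

Suppose not. For $1\le m\le\bar m$, let $r_m$ be the first time at which $G=X_m$. Some path departing at $r_m$ takes longer than $X_0$. By Lemma \ref{lemdrain}, some link $a$ has supply below capacity at a time $s_m\in[r_m,r_m+X_0]$. There $U_a=B_a$, so for some $r$, by \eqref{kernel},
$$
U_a(s_m)=V_a(s_m-r)+\bar g_a(r)\ge V_a(s_m)+\nu .
$$
Thus at least $\nu$ vehicles are in the network at time $s_m$.

These vehicles departed no later than $r_m+X_0$, and up to that time $G\le X_m+\kappa X_0$. So they have all arrived by $r_m+X_m^*$. The Lipschitz bound gives $r_{m+1}\ge r_m+X_m^*$. Hence the $\bar m$ batches are disjoint, and $\bar m\nu\le Q$. This contradicts the choice of $\bar m$.

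\medskip
Finally, a BR-DUE with tolerance $\varepsilon=\inf_{i,j,p,h}\varepsilon_{ij}^p(h)>0$ is a VT-BR-DUE.\qed

\section{Proof of Lemma \ref{lemstruct}}\label{appstruct}

\noindent{\bf Part 1: links without delay.} All supplies equal the capacities, because $K_a>Q$. On links, $A_a(t)=U_a(t-d_a)$. Call a link {\it free} if $V_a=A_a$ at all times. A free link shifts each path flow by $d_a$.

A link is free if, whenever $V_a<A_a$, its outflow is at least its largest inflow. So all links ending at a diverge or a destination are free. The main link of $M_k$ is free if its inflow never exceeds $E_k-1$, since its guaranteed share is $E_kW/(W+R_k)>E_k-1$. The links into the auxiliary merge are free if their inflows never exceed $W/2$. Each source discharges at rate $W$ while it holds a queue.

The main links of $M_3$ and $M_4$ receive at most $R_1=60$ and $R_3=2$, so they are free. Hence, for $k=1,2,3$, pair $k$ is never delayed after $M_k$.

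\medskip\noindent{\bf Part 2: the equilibrium cost and the departure rates.} Let pair $k$ be never delayed after $M_k$, and let $v_k$ be its least cost. A traveler on the itinerary who would reach $M_k$ at time $u$ at free flow passes it at a time $s(u)\ge u$, and pays
\begin{equation}\label{itcost}
c_k+\Gamma_k(s(u))-u=c_k+\big(s(u)-u\big)-w_k(s(u)).
\end{equation}
Since $Y_k(s(u))=N_k(u)$, the measure $dY_k$ is the image of $dN_k$ under $s(\cdot)$. The horizon $[-3,12]$ contains all departure times with $u\in J_k$. It also contains the unit interval of departure times for which the undelayed bypass arrives without penalty.

The source holds a queue for a total time of at most $1000/W<1$. So the bypass costs exactly $c_k$ on a set of positive measure, and $v_k\le c_k$. If $v_k<c_k$, the bypass is unused, and by \eqref{itcost} all travelers pass $M_k$ during $J_k$. This is impossible because $R_k|J_k|<660<1000$. Hence $v_k=c_k$.

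By \eqref{itcost}, $s(u)=\Gamma_k^{-1}(u)$ for $dN_k$-almost every $u$. Therefore $Y_k=N_k\circ\Gamma_k$, and the departure rate on the itinerary is at most $6R_k$. Also $w_k(s(u))=s(u)-u\ge0$ for these $u$, so $y_k=0$ a.e.\ outside $J_k$.

While the source holds a queue, the bypass costs more than $c_k$ and is unused. The inflow of the source is then at most $6R_k<W$. So no source queue ever forms.

\medskip\noindent{\bf Part 3: the remaining links.} Apply Part 2 to $k=1,2,3$. The main link of $M_2$ receives at most $6R_1=360$, so it is free. Pairs 2 and 4 bring at most $6R_2+R_4=57$ to the auxiliary merge, so the links into it and the main link of $M_1$ are free. Thus pair 4 is never delayed after $M_4$, and Part 2 applies to it as well. Delays therefore occur only on feeders and ramps.

\medskip\noindent{\bf Part 4: the ramps are saturated.} Suppose $Y_k(u)=N_k(u)$ for some $u\in J_k$. Then $s(u)=u$, and the cost \eqref{itcost} is $c_k-w_k(u)<v_k$. This can happen only on a null set. So $Y_k<N_k$ a.e.\ on $J_k$.

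At such a time $s$, either the ramp has $V_a(s)<A_a(s)$, or the feeder had a queue one ramp free-flow time earlier. In the second case the ramp was then receiving $R_k$. In both cases the demand of the ramp is $R_k$ almost everywhere. The main link is free, so its demand equals its outflow $x_k$. The merge rule gives $x_k+y_k=\min\{x_k+R_k,\,E_k\}$, as required.\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alspach, D.E., 1981. A fixed point free nonexpansive map. Proceedings of the AMS 82, 423--424.

Bressan, A., Han, K., 2013. Existence of optima and equilibria for traffic flow on networks. Networks and Heterogeneous Media 8, 627--648.

Bressan, A., Nguyen, K.T., 2015. Optima and equilibria for traffic flow on networks with backward propagating queues. Networks and Heterogeneous Media 10, 717--748.

Bressan, A., Yu, F., 2015. Continuous Riemann solvers for traffic flow at a junction. Discrete and Continuous Dynamical Systems 35, 4149--4171.

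Crandall, M.G., Tartar, L., 1980. Some relations between nonexpansive and order preserving mappings. Proceedings of the AMS 78, 385--390.

Daganzo, C.F., 1995. The cell transmission model, part II: Network traffic. Transportation Research Part B 29, 79--93.

Daganzo, C.F., 2005. A variational formulation of kinematic waves: Basic theory and complex boundary conditions. Transportation Research Part B 39, 187--196.

Friesz, T.L., Bernstein, D., Smith, T.E., Tobin, R.L., Wie, B.W., 1993. A variational inequality formulation of the dynamic network user equilibrium problem. Operations Research 41, 179--191.

Garavello, M., Piccoli, B., 2005. Source-destination flow on a road network. Communications in Mathematical Sciences 3, 261--283.

Graf, L., Harks, T., 2022. Side-constrained dynamic traffic equilibria. arXiv:2211.03194.

Han, K., Friesz, T.L., Yao, T., 2013. Existence of simultaneous route and departure choice dynamic user equilibrium. Transportation Research Part B 53, 17--30. arXiv:1211.0898.

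Han, K., Piccoli, B., Friesz, T.L., 2016. Continuity of the path delay operator for dynamic network loading with spillback. Transportation Research Part B 92, 211--233. arXiv:1501.04241.

Han, K., Piccoli, B., Szeto, W.Y., 2016. Continuous-time link-based kinematic wave model: Formulation, solution existence, and well-posedness. Transportmetrica B 4, 187--222. arXiv:1208.5141.

Han, K., Szeto, W.Y., Friesz, T.L., 2015. Formulation, existence, and computation of boundedly rational dynamic user equilibrium with fixed or endogenous user tolerance. Transportation Research Part B 79, 16--49. arXiv:1402.1211.

Holden, H., Risebro, N.H., 1995. A mathematical model of traffic flow on a network of unidirectional roads. SIAM Journal on Mathematical Analysis 26, 999--1017.

Levy, Y., 2013. Discounted stochastic games with no stationary Nash equilibrium: Two examples. Econometrica 81, 1973--2007. Corrigendum, with A. McLennan, Econometrica 83 (2015).

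Meunier, F., Wagner, N., 2010. Equilibrium results for dynamic congestion games. Transportation Science 44, 524--536.

Sering, L., Vargas Koch, L., 2018. Nash flows over time with spillback and kinematic waves. arXiv:1807.05862.

Simon, R.S., 2003. Games of incomplete information, ergodic theory, and the measurability of equilibria. Israel Journal of Mathematics 138, 73--92.

Szeto, W.Y., Lo, H.K., 2006. Dynamic traffic assignment: Properties and extensions. Transportmetrica 2, 31--52.

Visintin, A., 1984. Strong convergence results related to strict convexity. Communications in Partial Differential Equations 9, 439--466.

Yperman, I., Logghe, S., Immers, L., 2005. The link transmission model: An efficient implementation of the kinematic wave theory in traffic networks. In: Advanced OR and AI Methods in Transportation.

\endgroup
\end{document}
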